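# On the Retract Rationality of $SU(r,d)$ when $(r,d)=2$

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a smooth projective curve of genus $g\ge 2$ over an algebraically closed field $k$. Let $SU=SU(r,d)$ be the moduli space of stable bundles of rank $r$ with a fixed determinant of degree $d$. This paper shows that if $(r,d)=2$ and $C$ is supersingular in odd characteristic, then $SU$ is retract rational, whatever the genus. For Mumford curves, including those of characteristic zero, we prove a local version of the same statement.

The rationality of $SU$ was first studied by Tyurin [21] and Newstead [14]. Ballico [1], Boden and Yokogawa [2], and Butler [3] obtained stable rationality and many cases of rationality when $(r,d)=1$. King and Schofield [11] then showed that $SU(r,d)$ is birational to the product of $SU(h,0)$ with an affine space, where $h=(r,d)$. This settles the coprime case.

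When $h=2$ and $g=2$, the space is rational by Narasimhan and Ramanan [13]. I know of no other published case with $h>1$ where $SU$ is rational, stably rational or retract rational. The first case left is $h=2$, $g=3$, which for a non-hyperelliptic complex curve is Coble's quartic.

Recall that $X$ is *retract rational* if its identity map factors rationally through an affine space. The notion is due to Saltman [17]. It follows from stable rationality. It implies that smooth projective models have a decomposition of the diagonal [4], and it is strictly stronger than that property [6].

**Main Theorem.** *Let $k$ have odd characteristic, and let $C$ be a curve of any genus $g\ge2$ whose Jacobian is supersingular. If $(r,d)=2$, then $SU(r,d)$ is retract rational. In particular, so is the moduli space of rank $2$ bundles with trivial determinant.*

In each odd characteristic $p$ this applies to curves of unbounded genus, such as $y^{q+1}=x^q+x$ and $y^2=x^q-x$ with $q$ a power of $p$. In genus $3$ it applies to the Fermat quartic when $p\equiv3\pmod 4$.

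Call a point of $SU$ with values in a field $K\supset k$ *liftable* if it factors as $\operatorname{Spec}K\to U\to SU$, with $U$ open in an affine space over $k$. Retract rationality says exactly that the generic point is liftable.

**Second Theorem.** *Let $k$ be complete for a non-archimedean absolute value of residue characteristic not $2$. Let $C$ be a Mumford curve, and let $(r,d)=2$. For every complete valued extension $K$ of $k$, every $K$-point of $SU(r,d)$ is liftable.*

Neither theorem proves stable rationality, and neither decides retract rationality for a complex curve. Remark 4 explains what the Second Theorem does say about complex curves.

Now we outline the proof. Newstead and Butler describe a bundle by its sections. A general bundle of rank $2$ and degree $2g$ has two sections, and they become dependent along a divisor. This fibers $SU(2,0)$ rationally over $\mathbb P^g$, and the generic fiber is a twisted form of $M_{0,2g}$. Such forms need not be retract rational [7], so the divisor has to be allowed to move.

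There is no Poincaré bundle. In its place, a $K$-point of $SU$ gives a quaternion algebra $A$ over $K$ and a bundle with an action of $A$. We attach to this bundle one rational function on $C_K$, well defined up to constants and reduced norms. Proposition 1 says that the point lifts if this function does. Proposition 2 says that homomorphisms of Jacobians act on these functions, and that the action depends only on what they do to points of order $2$. For a supersingular Jacobian this moves the whole problem to the single curve $y^2=x^p-x$.

On that curve the problem becomes a system of equations
$$X_i^p-X_i=c_i+B\,n_i,$$
where $B$ is one slot of the quaternion algebra. The system is additive, so its solutions form an affine line once the $n_i$ are sufficiently general and are high enough $p$-th powers. This would seem to cost an inseparable extension of $K$. But Frobenius fixes the points of order $2$ on this Jacobian, so Proposition 2 lets us take $p$-th powers without changing the class of the function. That is Proposition 3.

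Several ingredients have precedents. Lifting to local rings is Saltman's method [17]. The gerbe over $SU$ was used for rationality questions in [11] and [9]. Groups of functions modulo norms occur in the work of Colliot-Thélène and Skorobogatov on quadric bundles [5], and our invariant is a form of the Rost invariant. Forms of the affine line go back to Russell [16], and inseparable parametrizations of supersingular varieties to Shioda [19].

## §1 Preliminaries

The characteristic of $k$ is never $2$. Cohomology has coefficients in $\mathbb Z/2$.

Curves are smooth, projective and connected over $k$. We fix a point $o\in C(k)$ and write $J(C)$ for the Jacobian.

Since $d$ is even, we may write the fixed determinant as $\mathcal O_C(2\Delta)$, with $\Delta$ a divisor on $C$.

$K$ is a field containing $k$. $R$ is a regular local $k$-algebra with residue field $K$. The case $R=K$ is allowed.

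**Remark 1.** If $K$ is finitely generated, write $K=k(Y)$ with $Y\subset\mathbb A^N$, and take $R=\mathcal O_{\mathbb A^N,Y}$. A $K$-point of $SU$ that extends to this $R$ is liftable.

$\mathcal A$ is a quaternion Azumaya algebra over $R$, and $A=\mathcal A\otimes K$. $Q$ is the conic of $\mathcal A$. Étale locally on $R$ we have $\mathcal A=\operatorname{End}(V)$, and $Q$ is the space of lines in $V$.

$\mathcal K$ is the local ring of $C_R$ at the generic point of $C_K$. Its residue field is $K(C)$. Divisors on $C_R$ are assumed not to contain $C_K$ in their support.

**Definition.** An *$\mathcal A$-bundle* is a vector bundle $\mathcal E$ on $C_R$ of some rank $4m$, with a right action of $\mathcal A$. A *frame* is an $\mathcal A$-linear isomorphism $(\mathcal A\otimes\mathcal K)^m\cong\mathcal E\otimes\mathcal K$.

Frames exist because $\mathcal K$ is local. Étale locally on $R$ we have $\mathcal E=\operatorname{Hom}(V,F)$, with $F$ of rank $2m$. A frame gives a rational section of $\det F\otimes(\det V)^{-m}$. Its divisor descends to $C_R$, and we call it $\operatorname{div}\mathcal E$. The corresponding rational section of $\det\mathcal E$ has divisor $2\operatorname{div}\mathcal E$. Changing the frame adds the divisor of a reduced norm.

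Let $\mathcal D(C,\mathcal A)$ be the set of divisors of framed $\mathcal A$-bundles. It is closed under sums and contains $2D=\operatorname{div}(\mathcal A\otimes\mathcal O(D))$ for every $D$. So it is a group. Put
$$G(C,\mathcal A)=\{f\in\mathcal K^*:\operatorname{div}f\in\mathcal D(C,\mathcal A)\},$$
$$T(C,A)=G(C,A)\big/K^*\cdot\operatorname{Nrd}\big((A\otimes K(C))^*\big).$$
The group $T(C,A)$ is killed by $2$. Over a field, the reduced norm of an invertible matrix over a quaternion algebra is also the reduced norm of a quaternion.

**Definition.** A class in $T(C,A)$ *lifts to $\mathcal A$* if it is represented by the reduction of an element of $G(C,\mathcal A)$. Such classes form a subgroup.

Now let $\zeta\in SU(K)$. The stack of stable bundles is a $\mathbb G_m$-gerbe over the coarse space, so $\zeta$ gives a Brauer class of $K$ and a twisted bundle $F$ on $C_K$; see [9]. The fiber of $F$ at $o$ is a twisted vector space of dimension $r$. For large $N$, the space $H^0(F(No))$ is one of dimension congruent to $d$ modulo $r$. So the index of the Brauer class divides $2$, and there is a twisted vector space $V$ of dimension $2$.

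Then $A=\operatorname{End}(V)$ is a quaternion algebra, and $E=\operatorname{Hom}(V,F)$ is an $A$-bundle. The condition on the determinant gives
$$\operatorname{div}E=2\Delta+\operatorname{div}f,\qquad f\in G(C,A).$$
The class of $f$ in $T(C,A)$ does not depend on the frame. We call it $\tau(\zeta)$.

Conversely, suppose that $E$ is the reduction of an $\mathcal A$-bundle $\mathcal E$ with $\operatorname{div}\mathcal E$ linearly equivalent to $2\Delta$. Stability is open, so the étale local bundles $F$ give maps to $SU$. On overlaps these bundles differ by line bundles from the base. Hence the maps descend, and $\zeta$ extends to $R$.

We use three standard facts.

**(A)** *(Merkurjev and Suslin [12].)* For a quaternion algebra $A$ over a field $L$ and $f\in L^*$, the class $(A)\cup(f)\in H^3(L)$ vanishes if and only if $f$ is a reduced norm. Also, $H^2(L)$ is generated by products of classes in $H^1(L)$.

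**(B)** *(Rost [15].)* Let $H^3_{nr}(C_K)\subset H^3(K(C))$ be the classes whose residues at all closed points vanish. Correspondences between curves act on these groups additively, through rational equivalence, and compatibly with composition. A curve with finite maps $\pi$ to $C$ and $\pi'$ to $C'$ acts by $\operatorname{cor}_{\pi'}\circ\,\pi^*$.

**(C)** A supersingular abelian variety is one isogenous to a power of a supersingular elliptic curve. If $J$ and $J'$ are supersingular, then $\operatorname{Hom}(J,J')$ has rank $4\dim J\dim J'$. The Jacobian of $y^2=x^p-x$ is supersingular by Tate's theorem [20], because its Frobenius eigenvalues are, up to sign, quadratic Gauss sums.

## §2 Some Propositions

We begin with three lemmas on $\mathcal A$-bundles.

**Lemma 1.** *Let $D$ be an effective divisor on $C_R$. The points of $Q(D)$ correspond to the isomorphism classes of pairs $(\mathcal E,s)$, where $\mathcal E$ is an $\mathcal A$-bundle of rank $4$ and $s$ is a nowhere zero section that is a frame with divisor $D$. The correspondence commutes with reduction to $K$.*

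*Proof of Lemma 1.* We work étale locally on $R$. The section is a map $V\otimes\mathcal O\to F$ of rank at least $1$ everywhere. Locally on the curve its matrix is $\operatorname{diag}(1,\delta)$, where $\delta$ is an equation of $D$. Its kernel over $D$ is a line subbundle of $V\otimes\mathcal O_D$.

Conversely, given such a line subbundle $M$, let $F\subset V\otimes\mathcal O(D)$ be the inverse image of $M(D)\subset V\otimes\mathcal O_D(D)$. The two constructions are inverse to each other. They are canonical, so they descend. $\square$

**Lemma 2.** *A divisor on $C_K$ lies in $\mathcal D(C,A)$ if and only if $A$ splits at each point where the multiplicity is odd.*

*Proof of Lemma 2.* A point at which $A$ splits lies in $\mathcal D(C,A)$ by Lemma 1. At any other point $z$, the norm form is anisotropic over the residue field, so reduced norms have even valuation. An $A$-bundle $E$ is free over $A\otimes\mathcal O_z$. So the multiplicity of $\operatorname{div}E$ at $z$ is the valuation of a reduced norm. $\square$

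**Lemma 3.** *(i) If $\mathcal E$ is an $\mathcal A$-bundle of rank $4m\ge8$, then for large $N$ there is an exact sequence of $\mathcal A$-bundles*
$$0\to\mathcal A\otimes\mathcal O(-No)\to\mathcal E\to\mathcal E_1\to0 .$$

*(ii) Suppose that $\tau\in T(C,A)$ lifts to $\mathcal A$, and let $\Delta$ be any divisor on $C$. There is a framed $\mathcal A$-bundle of rank $4$ with divisor $2\Delta+\operatorname{div}\tilde f$, where the reduction of $\tilde f$ represents $\tau$.*

*Proof of Lemma 3.* (i) Let $E$ be the reduction of $\mathcal E$. Take $N$ so that $E(No)$ is spanned and has no $H^1$. Over $\bar K$, a section of $E(No)$ is a map $V\otimes\mathcal O\to F(No)$. Failure to be injective at a given point has codimension $2m-1\ge3$, so a general section is injective on every fiber. Since $K$ is infinite, there is such a section over $K$. Lift it to $\mathcal E(No)$. The lift is still injective on every fiber, because every closed point of $C_R$ lies on $C_K$.

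(ii) By definition some $\mathcal A$-bundle has a divisor of this form. Changing its frame does not change the class of the reduction of $\tilde f$. For frames compatible with the sequence in (i), we have $\operatorname{div}\mathcal E_1=\operatorname{div}\mathcal E+2No$. Repeat until the rank is $4$, and then twist by a multiple of $o$. $\square$

**Proposition 1.** *Let $\zeta\in SU(K)$, with quaternion algebra $A$. If $\tau(\zeta)$ lifts to some $\mathcal A$ over $R$, then $\zeta$ extends to an $R$-point of $SU$.*

*Proof of Proposition 1.* We prove the following, for any divisor $\Delta$ on $C$ and any $A$-bundle $E$, stable or not. If $\operatorname{div}E=2\Delta+\operatorname{div}f$ and the class of $f$ lifts to $\mathcal A$, then $E$ lifts to an $\mathcal A$-bundle whose divisor is linearly equivalent to $2\Delta$.

Suppose first that $E$ has rank $4$. Take $\mathcal E'$ as in Lemma 3(ii), and let $E'$ be its reduction. After changing the frame of $E$ we have
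$$\operatorname{div}E=\operatorname{div}E'.$$
The frames make $E$ and $E'$ subsheaves of $A\otimes K(C)$. Let $H=E\cap E'$.

Over $\bar K$ the corresponding rank $2$ bundles $F$ and $F'$ are lattices with the same determinant. So at each point, with uniformizer $z$, there are a basis $e_1,e_2$ of $F$ and an integer $n\ge0$ such that
$$F'=\langle z^ne_1,z^{-n}e_2\rangle,\qquad F\cap F'=\langle z^ne_1,e_2\rangle .$$
Hence both $H\to E$ and $H\to E'$ have rank at least $2$ on every fiber.

Take $N$ so that $H(No)$ is spanned and $H^1(E'(No))=0$. A general section $s$ of $H(No)$ is invertible in $A\otimes K(C)$. It vanishes nowhere in $E(No)$ and nowhere in $E'(No)$, since vanishing at a given point imposes at least two conditions. In both bundles its divisor is
$$D=\operatorname{div}E+\operatorname{div}\operatorname{Nrd}(s)+2No .$$

Lift $s$ to a section of $\mathcal E'(No)$. The lift vanishes nowhere. Its divisor $\tilde D$ reduces to $D$ and is linearly equivalent to $2\Delta+2No$. By Lemma 1, $Q$ has a point over $\tilde D$. Now $\tilde D$ is finite over $R$, hence semilocal, so $Q_{\tilde D}\cong\mathbb P^1_{\tilde D}$. It follows that $Q(\tilde D)\to Q(D)$ is onto.

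The pair $(E(No),s)$ is a point of $Q(D)$. Lift this point to $Q(\tilde D)$. By Lemma 1 we get a lift of $E(No)$ with divisor $\tilde D$. This finishes rank $4$.

For higher rank, apply Lemma 3(i) to $E$. The quotient $E_1$ has the same class, with $\Delta+No$ in place of $\Delta$. By induction it has a suitable lift $\mathcal E_1$. Extensions of $\mathcal E_1$ by $\mathcal A\otimes\mathcal O(-No)$ are classified by $H^1$ of the vector bundle $\mathcal Hom_{\mathcal A}(\mathcal E_1,\mathcal A\otimes\mathcal O(-No))$. On a relative curve $H^1$ commutes with base change. So the extension defining $E$ lifts, and the lift has the required divisor class. $\square$

**Proposition 2.** *A homomorphism $\varphi:J(C)\to J(C')$ induces a homomorphism $\varphi_*:T(C,A)\to T(C',A)$. This is additive and functorial in $\varphi$, and depends only on the restriction of $\varphi$ to $J(C)[2]$. If $\tau$ lifts to $\mathcal A$, then so does $\varphi_*\tau$.*

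*Proof of Proposition 2.* Let $Z$ be a curve with finite maps $\pi:Z\to C$ and $\pi':Z\to C'$, not necessarily separable. Clearly $\operatorname{div}\pi^*\mathcal E=\pi^*\operatorname{div}\mathcal E$.

Let $\mathcal F$ be a framed $\mathcal A$-bundle of rank $4m$ on $Z_R$. A basis of $k(Z)$ over $k(C')$ gives a frame of $\pi'_*\mathcal F$. The canonical isomorphism
$$\det\pi'_*\mathcal F\cong\operatorname{Nm}_{\pi'}(\det\mathcal F)\otimes(\det\pi'_*\mathcal O)^{\otimes4m}$$
shows that $\operatorname{div}\pi'_*\mathcal F-\pi'_*\operatorname{div}\mathcal F$ is twice a divisor. So $\pi^*$ and $\pi'_*$ preserve the groups $\mathcal D$. Therefore
$$f\mapsto\operatorname{Nm}_{\pi'}(\pi^*f)\tag{$*$}$$
maps $G(C,\mathcal A)$ to $G(C',\mathcal A)$. It commutes with reduction to $K$.

Next we claim that $f\mapsto(A)\cup(f)$ gives an injection
$$T(C,A)\hookrightarrow H^3_{nr}(C_K)/H^3(K).\tag{$**$}$$
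The residues vanish by Lemma 2, and the map is well defined by (A). Suppose that $(A)\cup(f)$ comes from $H^3(K)$. Specialize at a point $z\in C(k)$ where $f$ is a unit. We find that $(A)\cup(f/f(z))=0$, so $f/f(z)$ is a reduced norm by (A). This proves the claim.

By the projection formula, $(*)$ agrees under $(**)$ with the action of $Z$ in (B). Now $\operatorname{Hom}(J(C),J(C'))$ is the group of divisor classes on $C\times C'$ modulo the fibers of the two projections. One kind of fiber acts by zero, and the other kind acts by evaluation at a point, with values in $H^3(K)$. So this group acts on the right side of $(**)$. It is generated by curves like $Z$, so it preserves the subgroups $T$ and the classes that lift to $\mathcal A$.

Finally, a homomorphism that kills $J(C)[2]$ is divisible by $2$, and so it acts by zero. $\square$

For the rest of this section $k$ has odd characteristic $p$. Let $C_0$ be the curve
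$$y^2=x^p-x .$$
It has genus $g_0=(p-1)/2$ and one point $\infty$ at infinity.

**Lemma 4.** *Let $\mathcal L$ be a finite étale $R$-algebra of rank $\nu$, and put $q=p^\nu$. Let $c,e\in\mathcal L$, and suppose that $e,e^p,\dots,e^{p^{\nu-1}}$ is an $R$-basis of $\mathcal L$. Then every solution in $(\mathcal L\otimes K)\times K$ of*
$$X^p-X=c+Be^q$$
*lifts to a solution $(X,B)\in\mathcal L\times R$.*

*Proof of Lemma 4.* The trace form of $\mathcal L$ is perfect, and $\operatorname{Tr}(z^p)=\operatorname{Tr}(z)^p$. Choose $\lambda\in\mathcal L$ with $\operatorname{Tr}(\lambda e^{p^j})=\delta_{0j}$ for $0\le j<\nu$. For $0\le j-i<\nu$ we then have
$$\operatorname{Tr}(\lambda^{p^i}e^{p^j})=\operatorname{Tr}(\lambda e^{p^{j-i}})^{p^i}=\delta_{ij}.$$
So the matrices of these traces for $0\le i,j<\nu$ and for $1\le i,j\le\nu$ are triangular with unit diagonal. Hence both $\lambda,\dots,\lambda^{p^{\nu-1}}$ and $\lambda^p,\dots,\lambda^{p^\nu}$ are bases of $\mathcal L$.

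Put $t_j=\operatorname{Tr}(\lambda^{p^j}X)$. By the first basis, $t_0,\dots,t_{\nu-1}$ are linear coordinates for $X$, and $t_\nu$ is a linear form in them. Pairing the equation with the second basis gives the equivalent system
$$t_{j-1}^p-t_j=\operatorname{Tr}(\lambda^{p^j}c)+\delta_{j\nu}B,\qquad1\le j\le\nu .$$
Given any $t_0$, the first $\nu-1$ equations determine $t_1,\dots,t_{\nu-1}$, and the last determines $B$. So the solutions are parametrized by $t_0$, over $R$ and over $K$ alike. It is enough to lift $t_0$. $\square$

**Proposition 3.** *Let $A$ be a quaternion algebra over $K$, and let $\tau_1,\dots,\tau_n\in T(C_0,A)$. There is a quaternion algebra $\mathcal A$ over $R$, reducing to $A$, to which all the $\tau_i$ lift.*

*Proof of Proposition 3.* Write $A=(a,b)$. If $A$ is split then $T(C_0,A)=0$, so assume that $A$ is a division algebra. Since $C_0$ has a rational point, $A\otimes K(C_0)$ is also a division algebra.

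*Step 1: reduction to polynomials.* Let $\tau\in T(C_0,A)$. By Lemma 3(ii) with $R=K$, there is an $A$-bundle $E$ of rank $4$ with
$$\operatorname{div}E=2g_0\infty+\operatorname{div}f,$$
where $f$ represents $\tau$. We have $\chi(E)=4g_0+4(1-g_0)=4$, so $E$ has a nonzero section $s$. Then $f\operatorname{Nrd}(s)$ is a nonzero section of $\mathcal O(2g_0\infty)$. Since $y$ has a pole of order $2g_0+1$, this section is a polynomial in $x$.

A polynomial in $x$ has even order at $\infty$, and distinct irreducible polynomials have no common zeros. So by Lemma 2, each irreducible factor of odd multiplicity lies in $G(C_0,A)$. Hence $T(C_0,A)$ is generated by the classes of monic irreducible polynomials $P(x)\in G(C_0,A)$.

*Step 2: Frobenius.* Let $\Phi:C_0\to C_0$ be the $k$-morphism $(x,y)\mapsto(x^p,y^p)$. It fixes every Weierstrass point. Differences of these points generate $J(C_0)[2]$, so by Proposition 2 the norm along $\Phi$ is the identity on $T(C_0,A)$.

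Let $P^{(p)}$ be $P$ with its coefficients raised to the $p$-th power. Since $P(x)^p=P^{(p)}(x^p)$, the norm of $P$ along $\Phi$ is $P^{(p)}$. Thus $P^{(p)}\in G(C_0,A)$, and
$$[P]=[P^{(p)}]\quad\text{in }T(C_0,A).\tag{$***$}$$

If $P(x)=S(x^{p^j})$ with $S$ separable, then $P^{(p^j)}=S^{p^j}$. As $p$ is odd, $S\in G(C_0,A)$ and $[P]=[S]$. The factors of $x^p-x$ have even divisors on $C_0$, so they lift to every $\mathcal A$. It is therefore enough to lift the classes of finitely many monic, irreducible, separable polynomials $P_i\in G(C_0,A)$, all prime to $x^p-x$.

*Step 3: the splitting equations.* Let $L=\prod L_i$ with $L_i=K[x]/(P_i)$. Let $\xi\in L$ be the image of $x$, and put $\nu=\dim_KL$. The zeros of $P_i$ on $C_0$ are simple. By Lemma 2, $A$ is split by $L_i[y]/(y^2-\xi^p+\xi)$. Hence $\xi^p-\xi$ is the square of a pure quaternion over each $L_i$. That is,
$$\xi^p-\xi=au^2+b(v^2-aw^2),\qquad u,v,w\in L .$$

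Put $e=v^2-aw^2$. We claim that the solution can be chosen so that $e,e^p,\dots,e^{p^{\nu-1}}$ is a basis of $L$. Over each $L_i$ the equation defines a smooth affine quadric with a rational point, so this quadric is rational. The solutions are the $K$-points of the Weil restriction, and so they are dense in it. Over $\bar K$ the Weil restriction is a product of $\nu$ quadrics. Each component $e_j$ of $e$ is a nonconstant function on the $j$-th factor. So the $e_j$ are algebraically independent, and $\det(e_j^{p^{i}})$ is not identically zero. This proves the claim.

*Step 4: lifting.* Lift each $L_i$ to a finite étale $R$-algebra $\mathcal L_i$, and put $\mathcal L=\prod\mathcal L_i$. Choose lifts $\tilde a\in R$ and $\tilde u,\tilde v,\tilde w\in\mathcal L$. Put $\tilde e=\tilde v^2-\tilde a\tilde w^2$ and $q=p^\nu$. By Nakayama's lemma, $\tilde e$ satisfies the hypothesis of Lemma 4.

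Raising the equation of Step 3 to the $q$-th power shows that $(\xi^q,b^q)$ solves the reduction of
$$X^p-X=\tilde a^q\tilde u^{2q}+B\,\tilde e^q .$$
Lift it to a solution $(X,B)$ by Lemma 4, and define
$$\mathcal A=(\tilde a^q,B).$$
This reduces to $(a^q,b^q)$, which is isomorphic to $A$ because $q$ is odd.

We have $\tilde e^q=(\tilde v^q)^2-\tilde a^q(\tilde w^q)^2$. So the unit $X^p-X$ is the square of the pure quaternion $\theta\in\mathcal A\otimes\mathcal L$ with coordinates $\tilde u^q,\tilde v^q,\tilde w^q$.

Let $\tilde P_i\in R[x]$ be the characteristic polynomial of $X$ on $\mathcal L_i$. It reduces to $P_i^{(q)}$, which is separable, so $R[x]/(\tilde P_i)\cong\mathcal L_i$. Its divisor is $D_i-2(\deg P_i)\infty$, where
$$D_i=\operatorname{Spec}\mathcal L_i[y]/(y^2-X^p+X).$$
Over $D_i$ the element $(1+\theta/y)/2$ is an idempotent of reduced trace $1$, so $Q$ has a point there. By Lemma 1, $\tilde P_i\in G(C_0,\mathcal A)$. By $(***)$, it lifts the class of $P_i$. $\square$

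**Remark 2.** The algebra $\mathcal A$ is chosen after the classes $\tau_i$. The single parameter $B$ is enough to handle any finite number of them. This is why the genus plays no role in the Main Theorem.

## §3 The Main Theorem

*Proof of Main Theorem.* Put $J=J(C)$ and $J_0=J(C_0)$. Both are supersingular. The restriction map
$$\operatorname{Hom}(J,J_0)/2\to\operatorname{Hom}(J[2],J_0[2])$$
is injective. By (C) both sides have dimension $4gg_0$ over $\mathbb F_2$, so it is bijective. The same holds with $J$ and $J_0$ exchanged. Since $J_0[2]\ne0$, there are homomorphisms $\varphi_i:J\to J_0$ and $\psi_i:J_0\to J$ with
$$\sum_{i=1}^n\psi_i\varphi_i=\mathrm{id}\quad\text{on }J[2].$$

Let $K$ be the function field of $SU$, and take $R$ as in Remark 1. Let $\zeta$ be the generic point, $A$ its quaternion algebra, and $\tau=\tau(\zeta)$.

By Proposition 3 there is one algebra $\mathcal A$ to which all the classes $\varphi_{i*}\tau$ lift. By Proposition 2,
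$$\tau=\sum_i\psi_{i*}\varphi_{i*}\tau$$
also lifts to $\mathcal A$. By Proposition 1, $\zeta$ extends to $R$. So the generic point is liftable, and $SU$ is retract rational. $\square$

**Remark 3.** We never used that $\zeta$ is generic. So for supersingular $C$, every point of $SU$ over every field is liftable.

## §4 Conjectures

Saltman [17] proved that the center of the generic division algebra of prime degree is retract rational. This and the Main Theorem suggest the following.

**Conjecture 1.** *Let $C$ be supersingular in characteristic $p$. If $(r,d)$ is a prime different from $p$, then $SU(r,d)$ is retract rational.*

The main difficulty is Step 3 of Proposition 3. There we used that the square of a pure quaternion has degree one in the slot $b$. I know of no such description of the splitting fields of an algebra of higher degree.

In characteristic zero there is no Frobenius. But over a complete field, a Mumford curve has so small a group $T(C,A)$ that Proposition 1 applies at once.

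**Proposition 4.** *Let $k$, $C$ and $K$ be as in the Second Theorem, and let $A$ be a quaternion algebra over $K$. Every class in $T(C,A)$ is represented by a function in $k(C)^*$ with even divisor.*

*Proof of Proposition 4.* Write $C=\Omega/\Gamma$, with $\Gamma$ a Schottky group, free of rank $g$ [8]. The group $H^1(C)$ consists of the functions in $k(C)^*$ with even divisor, modulo squares. It has dimension $2g$, and it contains $H_0=\operatorname{Hom}(\Gamma,\mathbb Z/2)$, of dimension $g$.

First we show that
$$H^2(K)\cup H_0=0\quad\text{in }H^3(K(C)).$$
By (A) it is enough to show that each $t\in K^*$ is a norm from the double cover given by a nonzero $\eta\in H_0$. Choose a free generator $\gamma_0$ with $\eta(\gamma_0)=1$, and lift $\eta$ to $n:\Gamma\to\mathbb Z$ with $n(\gamma_0)=1$. On $\Gamma_0=\ker\eta$ we have the character $\gamma\mapsto t^{n(\gamma)/2}$. It defines a line bundle on the double cover $\Omega_K/\Gamma_0$. By GAGA there is a nonzero meromorphic function $\vartheta$ on $\Omega_K$ with
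$$\vartheta\circ\gamma=t^{n(\gamma)/2}\vartheta\qquad(\gamma\in\Gamma_0).$$
Then $(\vartheta\circ\gamma_0)/\vartheta$ is invariant under $\Gamma_0$, so it is a rational function on the cover. Its norm is $(\vartheta\circ\gamma_0^2)/\vartheta=t$.

Next we define some residues. Choose a component of the stable reduction of $C$ and a point on its normalization $\mathbb P^1$. Compose the Gauss valuation of $K(C)$ along that component with the order of vanishing at that point. The resulting valuation $v$ has the same residue field as $K$. Its value group is that of $K$ times $\mathbb Z$, the new factor being generated by the value of a coordinate $z$.

Since the residue characteristic is not $2$, the cohomology of the henselization at $v$ is a free $H^*(K)$-module with basis $1,(z)$ [23]. The coefficient of $(z)$ is an $H^*(K)$-linear map
$$\partial_v:H^j(K(C))\to H^{j-1}(K).$$

The common kernel of the $\partial_v$ on $H^1(C)$ is $H_0$. Indeed, a function killed by all of them reduces, after scaling, to a square on each component. Its double cover is then split over the Gauss points. Being tame and étale, it is also split over the remaining discs and annuli, so it comes from a cover of the dual graph. Conversely, such covers are split at every $v$.

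So we can choose $v_1,\dots,v_g$ and $f_1,\dots,f_g\in H^1(C)$ with $\partial_{v_i}(f_j)=\delta_{ij}$. The $f_j$ span a complement to $H_0$.

Now let $f\in G(C,A)$. The class $(A)\cup(f)$ is unramified, so it comes from $H^3(C_K)$. We apply the Künneth formula over $k$. The group $H^2(C)$ dies at the generic point, and we have seen that $H^2(K)\cup H_0$ does too. Hence
$$(A)\cup(f)=\alpha+\sum_{j=1}^g\beta_j\cup(f_j),\qquad\alpha\in H^3(K),\ \beta_j\in H^2(K).$$
Applying $\partial_{v_j}$ gives $\beta_j=n_j(A)$, where $n_j=\partial_{v_j}(f)\in\mathbb Z/2$. By the injection $(**)$, the functions $f$ and $\prod f_j^{n_j}$ have the same class in $T(C,A)$. $\square$

*Proof of Second Theorem.* Let $\zeta\in SU(K)$. By Proposition 4, $\tau(\zeta)$ is represented by a function $f\in k(C)^*$ with even divisor. The point, the algebra, the bundle and this equality of classes are all defined over a finitely generated subfield $K_1\subset K$.

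Take $R$ as in Remark 1 for $K_1$, and let $\mathcal A$ be any lift of the algebra. The divisor of $f$ on $C_R$ is even, so $f\in G(C,\mathcal A)$. By Proposition 1, $\zeta$ is liftable. $\square$

**Remark 4.** A very general complex curve is a Mumford curve for a suitable complete non-archimedean absolute value on $\mathbb C$. Extend this absolute value to the function field of $SU$ in any way, and let $K$ be the completion. By the Second Theorem, the generic point comes from a $K$-point of an open subset of affine space. Join that point to a constant point by a line. We see that on every proper model of $SU$, the generic point is joined to a constant point by a rational curve over $K$.

The specialization method [22], [4], [18] disproves stable rationality by showing that no such equivalence exists along a component of a special fiber. So when $(r,d)=2$, it cannot succeed in this form along a degeneration of $C$ to a stable curve whose components are all rational. For the moduli stack, whose points have split $A$, connectedness by rational curves was proved by Hogadi and Yadav [10].

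## References

1. E. Ballico, *Stable rationality for the variety of vector bundles over an algebraic curve*, J. London Math. Soc. 30 (1984).
2. H. U. Boden and K. Yokogawa, *Rationality of moduli spaces of parabolic bundles*, J. London Math. Soc. 59 (1999).
3. D. C. Butler, *On the rationality of $SU(r,d)$*, arXiv preprint (1997).
4. J.-L. Colliot-Thélène and A. Pirutka, *Hypersurfaces quartiques de dimension 3: non-rationalité stable*, Ann. Sci. École Norm. Sup. 49 (2016).
5. J.-L. Colliot-Thélène and A. N. Skorobogatov, *Groupe de Chow des zéro-cycles sur les fibrés en quadriques*, K-Theory 7 (1993).
6. E. Fiammengo and M. Lüders, *Stably $\mathbb A^1$-connected varieties that are not $\mathbb A^1$-connected*, arXiv:2612.25123.
7. M. Florence and Z. Reichstein, *The rationality problem for forms of $\overline M_{0,n}$*, Bull. London Math. Soc. 50 (2018).
8. L. Gerritzen and M. van der Put, *Schottky Groups and Mumford Curves*, Lecture Notes in Math. 817 (1980).
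9. N. Hoffmann, *Rationality and Poincaré families for vector bundles with extra structure on a curve*, Int. Math. Res. Not. (2007).
10. A. Hogadi and S. Yadav, *$\mathbb A^1$-connectedness of moduli of vector bundles on a curve*, J. Inst. Math. Jussieu 23 (2024).
11. A. King and A. Schofield, *Rationality of moduli of vector bundles on curves*, Indag. Math. 10 (1999).
12. A. S. Merkurjev and A. A. Suslin, *$K$-cohomology of Severi–Brauer varieties and the norm residue homomorphism*, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).
13. M. S. Narasimhan and S. Ramanan, *Moduli of vector bundles on a compact Riemann surface*, Ann. of Math. 89 (1969).
14. P. E. Newstead, *Rationality of moduli spaces of stable bundles*, Math. Ann. 215 (1975); correction, 249 (1980).
15. M. Rost, *Chow groups with coefficients*, Doc. Math. 1 (1996).
16. P. Russell, *Forms of the affine line and its additive group*, Pacific J. Math. 32 (1970).
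17. D. J. Saltman, *Retract rational fields and cyclic Galois extensions*, Israel J. Math. 47 (1984).
18. S. Schreieder, *Stably irrational hypersurfaces of small slopes*, J. Amer. Math. Soc. 32 (2019).
19. T. Shioda, *Some results on unirationality of algebraic surfaces*, Math. Ann. 230 (1977).
20. J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. 2 (1966).
21. A. N. Tyurin, *On the classification of two dimensional vector bundles over an algebraic curve of arbitrary genus*, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964).
22. C. Voisin, *Unirational threefolds with no universal codimension 2 cycle*, Invent. Math. 201 (2015).
23. A. R. Wadsworth, *$p$-Henselian fields: $K$-theory, Galois cohomology, and graded Witt rings*, Pacific J. Math. 105 (1983).
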